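# A short proof of the coset code rate region for the multiple access channel with states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padakandla and Pradhan showed that nested coset codes achieve the sum rate $\min_j H(V_j|S_j)-H(V_1\oplus V_2|Y)$ on any discrete memoryless multiple access channel whose transmitters each know one component of the state. We prove this theorem in about a page. Both encoders and the decoder sample from the test channel restricted to a coset. The probability of a successful transmission is then an explicit product, which the arithmetic–geometric mean inequality bounds in terms of three expectations. No covering, packing or Markov lemma is needed. Their point-to-point capacity theorem follows as a special case. The same method gives their regions with an unstructured layer and with cyclic groups of prime power order. For general Abelian groups we prove a corrected form of their statement, and show by an example that a correction is necessary.

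## I. Introduction

Random codes with independent codewords are easy to analyze because the transmitted codeword says nothing about its competitors. Some networks call for codes that lack this independence. Körner and Marton [2] found that two terminals should share a linear code when the receiver wants the modulo-2 sum of their sources. Philosof and Zamir [3] found a similar effect in a binary additive example of the multiple access channel with states distributed at the transmitters (MAC-DSTx). There, the bins of the Gelfand–Pinsker scheme [4] should be cosets of one linear code common to both users.

Padakandla and Pradhan [1] extended this idea to every discrete MAC-DSTx. Their central result [1, Theorem 4] is that, for auxiliary variables $V_1,V_2$ over a finite field, all rate pairs with
$$R_1+R_2\le \min\{H(V_1|S_1),H(V_2|S_2)\}-H(V_1\oplus V_2|Y)$$
are achievable. Most of their proof deals with the dependence created by the common code. It uses a second moment covering estimate, a Markov lemma resting on an exponential bound for atypical sequences, lemmas showing that the transmitted cosets are independent of each competing codeword, and a packing estimate. Does this dependence have to be analyzed at all?

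In this article we show that it does not. We keep the three stages of [1]. The first, in Section IV, proves the theorem above. Each of the three terminals samples from a probability mass function (pmf) restricted to a coset, and so divides by a normalizing constant. The dependence in the code enters only through these three constants. We bound the reciprocal of their product from below by a linear function, after which only their means matter. Each mean follows from the probability that one nonzero vector lies in a random subspace. The point-to-point theorem [1, Theorem 2] is a consequence.

The second stage, in Section V, adds an unstructured layer and proves [1, Theorem 5] without rate splitting or Fourier–Motzkin elimination. The third, in Section VI, changes one expectation to treat Abelian groups. It proves [1, Theorem 6], and it proves [1, Theorem 7] with the two users required to share a weight vector. Without that requirement the statement is false, as Example 1 shows. All references to [1] are to its arXiv text; we have not compared the later journal version.

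The tools come from earlier work. The closest is that of Yassaee, Aref and Gohari [5], who analyze stochastic encoders and decoders for independently drawn codewords by applying Jensen's inequality to the reciprocal of a product of normalizing constants. Our key inequality is the tangent plane form of theirs. Sampling within a coset is Muramatsu's constrained random number generator [6], which Muramatsu and Miyake [7] use at both ends of a network, with a separate hash function for each message. Ling, Liu and Li [8] treat point-to-point channels with state using random full-rank parity-check matrices. Likelihood encoders have also been combined with coset codes for classical-quantum networks [9]. For decoding a sum of codewords, Lim et al. [10] give an improved Markov lemma for nested linear codes, and Padakandla [11] revisits the present region with joint typicality encoding and a covering estimate. We do not consider the later region of Heidari, Shirani and Pradhan [12], which uses different codes.

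To summarize, the field and cyclic group regions are those of [1], and the inequality is essentially that of [5]. Our contribution is to observe that this inequality absorbs all the dependence between coset codebooks, which removes each of the four steps listed above. We know of no shorter proof. The argument uses no lemma from [1], and its only limit theorem is the weak law of large numbers.

We first fix notation.

## II. Preliminaries: Notation and Sampling

### A. Notation

All alphabets are finite, and logarithms are to base 2. We write $\mathbb F_q$ for the field with $q$ elements, $+$ for addition in any field or Abelian group, $[M]=\{1,\dots,M\}$ and $x^+=\max\{x,0\}$. The closed convex hull is denoted $\operatorname{cocl}$.

Given a single-letter pmf $p$, we also write $p$ for its $n$-fold product and for the marginals and conditionals of that product. In the code constructions, $s_j,u_j,v_j,z,y$ denote sequences of length $n$, and maps on letters act on sequences letter by letter. For a set $C$ we put $p(C|s)=\sum_{v\in C}p(v|s)$.

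A function of $n$ and of the sequences is *negligible* if it tends to zero in probability when the sequences are drawn from $p$. By the weak law of large numbers, $-\frac1n\log p(a|b)\to H(A|B)$ in probability. Hence, for constants $c_n\ge0$,
$$
\begin{aligned}
c_n\,p(a|b)\ &\text{ is negligible if }\ \limsup\tfrac1n\log c_n<H(A|B),\\
c_n/p(a|b)\ &\text{ is negligible if }\ \limsup\tfrac1n\log c_n<-H(A|B).
\end{aligned}\tag{1}
$$

### B. Sampling

To *sample from $\mu$ within $C$* is to choose $c\in C$ with probability $\mu(c)/\mu(C)$. If $\mu(C)=0$ we return a fixed element of $C$, or any fixed value when $C$ is empty. Conditional pmfs given a sequence of probability zero are arbitrary. These conventions never enter our estimates.

## III. MAC-DSTx: Definitions

### A. Channel, code and achievability

A MAC-DSTx has inputs $X_1,X_2$, an output $Y$, and a memoryless transition law $W(y|x_1,x_2,s_1,s_2)$. The state pairs $(S_1,S_2)$ are i.i.d. over time with pmf $W_S$, and the two components may be dependent. Encoder $j$ knows its whole state sequence in advance. Its cost is the time average of a function $\kappa_j(x_j,s_j)\in[0,\infty)$.

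**Definition 1.** A code of length $n$ consists of message sets $\mathcal M_1,\mathcal M_2$, encoders $e_j:\mathcal M_j\times\mathcal S_j^n\to\mathcal X_j^n$, and a decoder $\mathcal Y^n\to\mathcal M_1\times\mathcal M_2$. The messages are uniform and independent of each other and of the states.

A pair $(R_1,R_2)$ is *achievable* at cost $\boldsymbol\tau=(\tau_1,\tau_2)$ if, for every $\eta>0$ and all large $n$, some code has rates at least $R_j-\eta$, error probability at most $\eta$, and expected costs at most $\tau_j+\eta$. The capacity region $\mathbb C(\boldsymbol\tau)$ is the closed convex hull of the achievable pairs.

A limit of achievable pairs is achievable, because of the slack $\eta$.

**Definition 2.** A *test channel* of cost $\boldsymbol\tau$ is a single-letter pmf $p$ of the following form. The states have pmf $W_S$. Given the states, $V_1$ and $V_2$ are independent, with pmfs $p(v_j|s_j)$. The inputs are functions $X_j=f_j(V_j,S_j)$ with $\mathbb E\,\kappa_j(X_j,S_j)\le\tau_j$, and $Y$ is produced by $W$. When the auxiliary alphabet is a field or a group, we put $Z=V_1+V_2$.

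### B. Nested coset codes

**Definition 3.** Let $g_I\in\mathbb F_q^{k\times n}$ and $g\in\mathbb F_q^{l\times n}$ together have linearly independent rows, and let $b\in\mathbb F_q^n$. The row space $\lambda_I$ of $g_I$ is the *inner code*, and $mg+b+\lambda_I$ is the *bin* of the message $m\in\mathbb F_q^l$. A *nested coset encoder* sends $f(v,s)$, where $f$ is a fixed map on letters and $v=v(m,s)$ lies in the bin of $m$.

## IV. Stage I: The Rate Region of Nested Coset Codes

### A. Achievability

**Definition 4.** Let $\mathbb D_f(\boldsymbol\tau)$ be the set of test channels of cost $\boldsymbol\tau$ in which $V_1,V_2$ take values in a common finite field. For $p\in\mathbb D_f(\boldsymbol\tau)$ let
$$\beta_f(p)=\Big\{(R_1,R_2)\in[0,\infty)^2:\ R_1+R_2\le\min_j H(V_j|S_j)-H(Z|Y)\Big\},$$
and let $\beta_f(\boldsymbol\tau)=\operatorname{cocl}\bigcup_p\beta_f(p)$.

**Theorem 1** ([1, Theorem 4]). $\beta_f(\boldsymbol\tau)\subseteq\mathbb C(\boldsymbol\tau)$. *Moreover, every pair in $\beta_f(p)$ is achieved by nested coset encoders over the field of $p$ that share their inner code.*

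The two bins are cosets of one inner code, so their sum is a single coset, and that coset identifies both messages. The decoder therefore only needs the sum of the two codewords. We compute directly the probability that the system produces a given outcome and the decoder finds this sum.

*Proof.* It suffices to prove the second statement. The pair $(0,0)$ is achieved by sending a cheapest letter for each state. Every other pair in $\beta_f(p)$ is a limit of pairs satisfying the inequality strictly. We may thus assume that there is a number $\sigma$ with
$$R_1+R_2+H(Z|Y)<\sigma<\min_jH(V_j|S_j).\tag{2}$$
Let $q$ be the size of the field, and put
$$k=n-\lfloor n\sigma/\log q\rfloor,\qquad l_j=\lfloor nR_j/\log q\rfloor,\qquad l=l_1+l_2 .$$
Then $0\le k\le k+l\le n$.

*The code.* Let $G$ be a uniformly random invertible $n\times n$ matrix over $\mathbb F_q$. Its first $k$ rows span $\Lambda_I$, its next $l_1$ rows form $G_1$, and the following $l_2$ rows form $G_2$. All these $k+l$ rows span $\Lambda_O$. Let $B_1,B_2$ be uniform on $\mathbb F_q^n$, independent of each other and of $G$.

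- Encoder $j$, with message $m_j\in\mathbb F_q^{l_j}$, samples $v_j$ from $p(\cdot|s_j)$ within $m_jG_j+B_j+\Lambda_I$. It sends $f_j(v_j,s_j)$.
- The decoder samples $\hat z$ from the conditional pmf $p(\cdot|y)$ of the sum, within $B_1+B_2+\Lambda_O$. It expands $\hat z-B_1-B_2$ in the rows of $G$ and outputs the coefficients of $G_1$ and $G_2$.

If $\hat z=v_1+v_2$, both messages are decoded correctly.

*One outcome.* Fix the messages and $G$. Fix also $\omega=(s_1,s_2,v_1,v_2,y)$ with $p(\omega)>0$, and let $z=v_1+v_2$. Over the choice of $B_j$, the bin of user $j$ contains $v_j$ with probability $q^{k-n}$, independently for $j=1,2$. When both bins do, the three terminals sample within $v_1+\Lambda_I$, $v_2+\Lambda_I$ and $z+\Lambda_O$. So the probability that $\omega$ occurs and $\hat z=z$ is exactly
$$
p(s_1,s_2)\prod_{j=1}^2\frac{q^{k-n}\,p(v_j|s_j)}{p(v_j+\Lambda_I|s_j)}\cdot p(y|s_1,s_2,v_1,v_2)\cdot\frac{p(z|y)}{p(z+\Lambda_O|y)}=\frac{p(\omega)}{D_1D_2D_3},\tag{3}
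$$
where
$$D_j=q^{n-k}\,p(v_j+\Lambda_I|s_j)\quad(j=1,2),\qquad D_3=\frac{p(z+\Lambda_O|y)}{p(z|y)} .$$
The four positive numbers $D_1,D_2,D_3,1/(D_1D_2D_3)$ have product one, so their sum is at least four:
$$\frac1{D_1D_2D_3}\ \ge\ 1-\sum_{i=1}^3(D_i-1).\tag{4}$$

*Averaging over $G$.* By symmetry, a fixed nonzero vector lies in a uniformly random $t$-dimensional subspace $\Lambda$ with probability $(q^t-1)/(q^n-1)\le q^{t-n}$. Hence $\mathbb E\,\mu(v+\Lambda)\le\mu(v)+q^{t-n}$ for every pmf $\mu$ and every $v$. Apply this to each $D_i$. Then (3) and (4) give
$$\Pr\{\omega\text{ occurs and decoding is correct}\}\ \ge\ p(\omega)\big(1-\Delta(\omega)\big),\tag{5}$$
where
$$\Delta(\omega)=q^{n-k}p(v_1|s_1)+q^{n-k}p(v_2|s_2)+\frac{q^{k+l-n}}{p(z|y)} .$$
Since $\frac1n\log q^{n-k}\to\sigma$ and $\frac1n\log q^{k+l-n}\to R_1+R_2-\sigma$, the quantity $\Delta$ is negligible by (1) and (2).

*Conclusion.* Fix $\epsilon\in(0,1)$. Let $T$ be the set of $\omega$ with $p(\omega)>0$, with $\Delta(\omega)\le\epsilon$, and with the cost of each user $j$ at most $\tau_j+\epsilon$. By the weak law, $p(T)\ge1-\epsilon$ for large $n$. Sum (5) over $T$. With probability at least $1-2\epsilon$, decoding is correct and both costs are within these bounds.

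Now draw all the samples in advance, one for each $(m_j,s_j)$ and one for each $y$, and regard them as part of the random code. Some realization is at least as good as the average. It is a deterministic code with error probability at most $2\epsilon$ and expected costs at most $\tau_j+\epsilon+2\epsilon\max\kappa_j$. Its rates tend to $R_1,R_2$. ∎

*Remark 1.* The variables $D_1,D_2,D_3$ are dependent, since all are functions of $G$. The right side of (4) is linear, so this does not matter. Moreover, (5) compares the actual system with the i.i.d. law $p$ outcome by outcome. This is why the joint behavior of the two codewords needs no Markov lemma.

*Remark 2.* Inequality (5) holds at every block length. It shows that the average error probability of the ensemble is at most $\mathbb E_p\min\{1,\Delta\}$.

### B. Point-to-point channels

Consider a single transmitter with input $X$, noncausally known state $S$ and cost constraint $\tau$. Its capacity is known [4], [13] to be
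$$C(\tau)=\sup\,[\,I(V;Y)-I(V;S)\,],$$
where the supremum is over finite-valued $V$ and maps $X=f(V,S)$ with $\mathbb E\,\kappa(X,S)\le\tau$. We use only the converse half of this result.

**Theorem 2** ([1, Theorem 2]). *For every prime power $q\ge|\mathcal X||\mathcal S|$, nested coset encoders over $\mathbb F_q$ achieve every rate in $[0,C(\tau)]$.*

The field size specified in [1] satisfies this inequality.

*Proof.* Take any admissible $V$ and $f$. Keep $p_{XS|V}$ fixed, and vary $p_V$ subject to preserving $p_{XS}$. This preserves the cost and the relation $X=f(V,S)$. The feasible $p_V$ form a polytope defined by nonnegativity and $|\mathcal X||\mathcal S|$ linear equations. On it,
$$I(V;Y)-I(V;S)=H(Y)-H(S)+H(S|V)-H(Y|V)$$
is an affine function. A maximizing vertex has at most $|\mathcal X||\mathcal S|$ nonzero entries, so we may assume $V\in\mathbb F_q$.

Add a second user with constant state, zero cost and input $X_2=V_2$ uniform on $\mathbb F_q$. Give the receiver $(Y,X_2)$. The sum rate in Theorem 1 becomes
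$$H(V|S)-H(V+V_2|Y,V_2)=I(V;Y)-I(V;S).$$
Apply that theorem with $R_2=0$, and fix a message of user 2 with the least error probability. That user's input is now a constant sequence, which can be built into the decoder. What remains is a point-to-point code with a nested coset encoder. ∎

## V. Stage II: Adding an Unstructured Layer

Following [1], which adapts a construction of Ahlswede and Han [14], let the auxiliary variable of user $j$ be a pair $(U_j,V_j)$. Here $U_j$ lies in a finite set $\mathcal U$, and $V_j$ lies in a finite Abelian group $\mathcal V$. As before, $Z=V_1+V_2$.

**Definition 5.** For such a test channel $p$ and a number $\Gamma$, let $\mathcal R(p,\Gamma)$ be the set of $(R_1,R_2)\in[0,\infty)^2$ with
$$
\begin{aligned}
R_1&\le H(U_1|S_1)+\Gamma-H(U_1,Z|U_2,Y),\\
R_2&\le H(U_2|S_2)+\Gamma-H(U_2,Z|U_1,Y),\\
R_1+R_2&\le H(U_1|S_1)+H(U_2|S_2)+\Gamma-H(U_1,U_2,Z|Y).
\end{aligned}\tag{6}
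$$
Let $\mathcal R_{sf}(\boldsymbol\tau)$ be the closed convex hull of the sets $\mathcal R\big(p,\min_jH(V_j|U_j,S_j)\big)$, over test channels of cost $\boldsymbol\tau$ in which $\mathcal V$ is a field.

This is the region of [1], with its mutual informations expanded by the chain rule.

**Theorem 3** ([1, Theorem 5]). $\mathcal R_{sf}(\boldsymbol\tau)\subseteq\mathbb C(\boldsymbol\tau)$.

We state the coding argument for groups, so that it also serves in Section VI.

**Lemma 1.** *Let $p$ be a test channel of cost $\boldsymbol\tau$. Suppose that for every $\delta>0$ there are random homomorphisms $\phi:\mathcal V^n\to\mathcal A$, one for each $n$, into fixed Abelian groups of order $K=K_n$, such that $\liminf\frac1n\log K\ge\Gamma-\delta$ and*
$$K\,\mathbb E_\phi\,p(v_j+\ker\phi\,|\,u_j,s_j)\le1+\epsilon_j\qquad(j=1,2),\tag{7}$$
*with $\epsilon_j\ge0$ negligible. Then every pair in $\mathcal R(p,\Gamma)$ is achievable at cost $\boldsymbol\tau$.*

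*Proof.* Fix $\delta>0$, and put $M_j=\lceil2^{n(R_j-4\delta)}\rceil$ and $L_j=1+2^{n(H(U_j|S_j)-\delta)}$.

*The code.* For user $j$, declare each pair $(m,u)\in[M_j]\times\mathcal U^n$ *active* with probability $1/L_j$, and give it a uniform label $c_j(m,u)\in\mathcal A$. All these choices are independent of each other and of $\phi$. Encoder $j$ samples $(u_j,v_j)$ from $p(\cdot,\cdot|s_j)$ within
$$C_j(m_j)=\{(u,v):\ (m_j,u)\text{ is active},\ \phi(v)=c_j(m_j,u)\},$$
and sends $f_j(u_j,v_j,s_j)$.

Call $(m_1',u_1',m_2',u_2',z')$ a *candidate* if both pairs $(m_j',u_j')$ are active and $\phi(z')=c_1(m_1',u_1')+c_2(m_2',u_2')$. The decoder samples a candidate with weight $p(u_1',u_2',z'|y)$ and outputs its messages.

*One outcome.* Fix the messages and $\omega=(s_1,s_2,u_1,u_2,v_1,v_2,y)$ with $p(\omega)>0$, and let $z=v_1+v_2$. Let $\mathcal E$ be the event that $(u_j,v_j)\in C_j(m_j)$ for both $j$. It involves only $\phi$ and the choices made for the two pairs $(m_j,u_j)$, and it has probability $1/(L_1L_2K^2)$ for every $\phi$. Conditioning on $\mathcal E$ therefore leaves unchanged the joint law of $\phi$ and the choices made for all other pairs.

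On $\mathcal E$, the tuple $(m_1,u_1,m_2,u_2,z)$ is a candidate. Let $N$ be the total weight of the candidates with a wrong message pair. As in (3), the probability that $\omega$ occurs and decoding is correct is at least $p(\omega)\,\mathbb E[1/(D_1D_2D_3)\,|\,\mathcal E]$, where now
$$D_j=L_jK\,p(C_j(m_j)|s_j)\quad(j=1,2),\qquad D_3=1+\frac{N}{p(u_1,u_2,z|y)} .$$

*The three means.* On $\mathcal E$, the part of $C_j(m_j)$ with $u=u_j$ is $\{u_j\}\times(v_j+\ker\phi)$. Each $(u,v)$ with $u\ne u_j$ belongs to $C_j(m_j)$ with probability $1/(L_jK)$. By (7),
$$
\begin{aligned}
\mathbb E[D_j|\mathcal E]&\le L_j\,p(u_j|s_j)(1+\epsilon_j)+1-p(u_j|s_j)\\
&\le1+\epsilon_j+(1+\epsilon_j)(L_j-1)\,p(u_j|s_j).
\end{aligned}
$$
The excess over 1 is negligible by (1).

Now consider a tuple with a wrong message pair. If $(m_2',u_2')=(m_2,u_2)$, then $m_1'\ne m_1$, and the tuple is a candidate with probability $1/(L_1K)$. These tuples have total weight $(M_1-1)p(u_2|y)$. The case $(m_1',u_1')=(m_1,u_1)$ is symmetric. Each remaining tuple is a candidate with probability $1/(L_1L_2K)$, and their total weight is at most $M_1M_2-1$. Thus
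$$
\mathbb E[D_3|\mathcal E]-1\le\frac{M_1-1}{L_1K\,p(u_1,z|u_2,y)}+\frac{M_2-1}{L_2K\,p(u_2,z|u_1,y)}+\frac{M_1M_2-1}{L_1L_2K\,p(u_1,u_2,z|y)} .
$$
We have $M_j-1\le2^{n(R_j-4\delta)}$ and $M_1M_2-1\le3\cdot2^{n(R_1+R_2-4\delta)}$. By (1), the three inequalities in (6) make these three terms negligible.

Inequality (4) now gives (5) with a negligible $\Delta$. The concluding step of the proof of Theorem 1 applies unchanged. The rates are at least $R_j-4\delta$, and $\delta$ is arbitrary. ∎

*Proof of Theorem 3.* Let $\mathcal V=\mathbb F_q$ and $\Gamma=\min_jH(V_j|U_j,S_j)$. Take for $\phi$ a uniform $t\times n$ matrix, where $t=\lfloor n(\Gamma-\delta)^+/\log q\rfloor$, so that $K=q^t$. A nonzero vector lies in $\ker\phi$ with probability $1/K$. The left side of (7) therefore equals $1+(K-1)p(v_j|u_j,s_j)$. Since $K-1\le2^{n(\Gamma-\delta)}$, the second term is negligible, and Lemma 1 applies. ∎

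## VI. Stage III: Codes over Abelian Groups

### A. Achievability

Let $\mathcal V=\bigoplus_i\mathbb Z_{\pi_i^{r_i}}$, where the $\pi_i$ are primes, not necessarily distinct. For an integer vector $\theta$ with $0\le\theta_i\le r_i$, let $[v]_\theta$ be obtained by reducing the $i$th component of $v$ modulo $\pi_i^{\theta_i}$. Describing group codes through these quotients follows [1] and Sahebi and Pradhan [15].

**Definition 6.** Let $\Gamma_g(p)$ be the maximum of $\sum_ir_i\rho_i$ over real vectors $\rho\ge0$ satisfying
$$\sum_i\theta_i\rho_i\le H([V_j]_\theta|U_j,S_j)\qquad\text{for all }\theta\text{ and }j=1,2 .\tag{8}$$

**Theorem 4.** *For every test channel $p$ of cost $\boldsymbol\tau$ over a finite Abelian group, $\mathcal R(p,\Gamma_g(p))\subseteq\mathbb C(\boldsymbol\tau)$.*

*Proof.* Take an optimal $\rho$, and let $J=\{i:\rho_i>0\}$. Fix $\gamma\in(0,1)$ and put $t_i=\lfloor n\gamma\rho_i/\log\pi_i\rfloor$. For each $i\in J$, let $\phi$ multiply the $i$th component of its argument by an independent uniform $t_i\times n$ matrix over $\mathbb Z_{\pi_i^{r_i}}$. Then $K=\prod_i\pi_i^{r_it_i}$ and $\frac1n\log K\to\gamma\,\Gamma_g(p)$.

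Given $d\in\mathcal V^n$ and $i\in J$, let $\theta_i\le r_i$ be the largest exponent such that $\pi_i^{\theta_i}$ divides every entry of the $i$th component of $d$. Put $\theta_i=0$ for $i\notin J$. A uniform row times that component is uniform on the subgroup generated by $\pi_i^{\theta_i}$, which has $\pi_i^{r_i-\theta_i}$ elements. Therefore
$$K\Pr\{\phi(d)=0\}=\prod_i\pi_i^{\theta_it_i}\le2^{n\gamma\sum_i\theta_i\rho_i}.$$
Also $[v_j+d]_\theta=[v_j]_\theta$. Grouping the vectors $d$ by their $\theta$, we bound the left side of (7) by
$$1+\sum_{\theta\ne0,\ \operatorname{supp}\theta\subseteq J}2^{n\gamma\sum_i\theta_i\rho_i}\,p([v_j]_\theta|u_j,s_j).$$
In each summand $\sum_i\theta_i\rho_i>0$, so (8) gives $\gamma\sum_i\theta_i\rho_i<H([V_j]_\theta|U_j,S_j)$. Each summand is thus negligible. Since $\gamma$ may be arbitrarily close to 1, Lemma 1 applies. ∎

### B. Relation to the regions of Padakandla and Pradhan

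For $\mathcal V=\mathbb Z_{\pi^r}$, Definition 6 gives
$$\Gamma_g(p)=\min_j\ \min_{1\le\theta\le r}\ \frac r\theta\,H([V_j]_\theta|U_j,S_j).$$
This is the smaller of the two source coding group entropies defined in [1]. So Theorem 4 contains [1, Theorem 6].

For a general group and a probability vector $w$, let $\bar I_j(w)\in[0,\infty]$ be the least $\xi$ such that
$$\sum_i\theta_i\log\pi_i-H([V_j]_\theta|U_j,S_j)\le\xi\sum_i\frac{\theta_iw_i}{r_i}\qquad\text{for all }\theta.\tag{9}$$
The left side is also written in [1] as a mutual information. The two forms agree when $V_j$ is uniform. In general the entropy form must be used, since otherwise constant $V_j$ would give a positive rate on a useless channel.

Theorem 7 of [1] asserts that $\mathcal R(p,\Gamma)$ is achievable with
$$\Gamma=\log|\mathcal V|-\max_j\min_w\bar I_j(w).\tag{10}$$
Theorem 4 proves this with the two optimizations exchanged, because
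$$\Gamma_g(p)\ge\log|\mathcal V|-\min_w\max_j\bar I_j(w).\tag{11}$$

To verify (11), take $w$ with $\xi=\max_j\bar I_j(w)<\infty$, and put $\rho_i=(\log\pi_i-\xi w_i/r_i)^+$. Given $\theta$, form $\theta'$ by setting to zero the coordinates where $\rho_i=0$. By (9),
$$\sum_i\theta_i\rho_i=\sum_i\theta_i'\Big(\log\pi_i-\frac{\xi w_i}{r_i}\Big)\le H([V_j]_{\theta'}|U_j,S_j)\le H([V_j]_\theta|U_j,S_j).$$
So $\rho$ satisfies (8), and $\sum_ir_i\rho_i\ge\log|\mathcal V|-\xi$.

In particular, (10) is achievable whenever one $w$ is optimal for both users. It is not achievable in general.

**Example 1.** Let $S_1,X_2\in\mathbb Z_2^2$ and $S_2,X_1\in\mathbb Z_3$. The states are independent and uniform, all costs are zero, and
$$Y=(S_1+X_2,\ X_1+S_2)\in\mathcal V=\mathbb Z_2\oplus\mathbb Z_2\oplus\mathbb Z_3 .$$
Take constant $U_j$, independent uniform inputs, $V_1=(S_1,X_1)$ and $V_2=(X_2,S_2)$. Both $V_j$ are uniform, and $Y=Z$.

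The left side of (9) is $\theta_1+\theta_2$ for user 1 and $\theta_3\log3$ for user 2. Hence $\bar I_1(\frac12,\frac12,0)=2$ and $\bar I_2(0,0,1)=\log3$. Formula (10) then promises a sum rate of at least $\log12-2=\log3$. Appendix A shows that the sum capacity is at most $\frac12\log6$, which is smaller.

## VII. Concluding Remarks

Over a field, the proof needs three properties of the code. The bias vectors are uniform, the sum of two bins identifies the messages, and a fixed nonzero vector rarely lies in the inner or outer code. Over a group, the last property depends on the divisibility of the vector, which produces the constraints (8). The users share one inner code, so they must also share the vector $\rho$ that describes it. Example 1 shows that optimizing this choice separately for each user can give rates above capacity.

## Appendix A: An Upper Bound on the Sum Rate in Example 1

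We need a bound on the entropy of a dilate. Bounds of this kind are standard in entropic sumset theory [16], [17], and we include a proof.

Let $A,A',B$ be independent elements of a finite Abelian group, with $A'$ distributed as $A$. By submodularity, if $F$ is a function of $P$ and also a function of $Q$, then $H(F)+H(P,Q)\le H(P)+H(Q)$. Apply this to the following three choices.

| $F$ | $P$ | $Q$ |
|---|---|---|
| $A+2B$ | $(A,\ B)$ | $(A-A'+B,\ A'+B)$ |
| $A-A'+B$ | $(A+B,\ A')$ | $(A-A',\ B)$ |
| $A-A'$ | $(A,\ A')$ | $(A+B,\ A'+B)$ |

In each row $H(P,Q)=2H(A)+H(B)$. Using subadditivity on $H(P)$ and $H(Q)$, we obtain
$$
\begin{aligned}
H(A+2B)+H(A)&\le H(A-A'+B)+H(A+B),\\
H(A-A'+B)+H(A)&\le H(A+B)+H(A-A'),\\
H(A-A')+H(B)&\le2H(A+B).
\end{aligned}
$$
The last two are cases of the Kaimanovich–Vershik and Ruzsa triangle inequalities. Adding the three gives
$$H(A+2B)+2H(A)+H(B)\le4H(A+B).\tag{12}$$

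Now take any code for Example 1 and fix the messages. Put
$$A=\big(S_1^n,\ e_1(m_1,S_1^n)\big),\qquad B=\big(e_2(m_2,S_2^n),\ S_2^n\big).$$
These are independent, with $H(A)=2n$, $H(B)=n\log3$ and $Y^n=A+B$. Since $2B=(0,2S_2^n)$, the variable $A+2B$ is uniform on $\mathcal V^n$.

By (12), the entropy of $Y^n$ given any message pair is at least $\frac n4(6+2\log3)$. The mutual information between the messages and $Y^n$ is therefore at most
$$n\log12-\tfrac n4(6+2\log3)=\tfrac n2\log6 .$$
Fano's inequality gives $R_1+R_2\le\frac12\log6$ throughout the capacity region. ∎
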